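\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\db}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\title[Non-relativistic limit of scattering states]{The sharp non-relativistic limit of scattering states for the Vlasov equation with long-range and singular interaction potentials}
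\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional relativistic Vlasov equation for a class of potentials that contains $\pm|x|^{-\alpha}$ for every $0<\alpha<3$. Whenever the non-relativistic solution disperses, whatever its size, we show that the relativistic solutions are global for large $c$, that they scatter (in the modified sense if $\alpha\le1$), and that their scattering states converge at the rate $c^{-2}$. Small data always disperse. We also prove that the rate is optimal. This extends a theorem of Hong and Pankavich, who obtained the upper bound for small data and $1<\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le c\le\infty$ be the speed of light. This paper concerns the Vlasov equation
\begin{equation}\label{V}
\partial_tf_c+v_c(p)\cdot\nabla_xf_c+E_c\cdot\nabla_pf_c=0,\qquad f_c(0)=f^0\ge0,
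\end{equation}
on $[0,\infty)\times\R^3\times\R^3$, where
$$v_c(p)=\frac p{\gamma_c(p)},\quad \gamma_c(p)=\sqrt{1+\frac{|p|^2}{c^2}},\quad E_c=\nabla(w*\rho_c),\quad \rho_c=\int f_c\,dp.$$
The value $c=\infty$ gives the non-relativistic equation, and the sign of the interaction is contained in $w$. We write $\A_c=\nabla v_c$ and $\jb y=\sqrt{1+|y|^2}$. Densities $\rho$ on $\R^3$ and functions $h$ on $\R^6$ are measured by
\begin{gather*}
\|\rho\|_{(t)}=\|\rho\|_{L^1}+(1+t)^3\|\rho\|_{L^\infty},\qquad r_k[\rho](t)=\sum_{j\le k}(1+t)^j\|\nabla^j\rho\|_{(t)},\\
\|h\|_{k,N}=\sum_{j\le k}\|\jb y^N\nabla^jh\|_{L^\infty_y}.
\end{gather*}
We fix $m>3$ and work in one of two settings.

\smallskip
\noindent\textbf{Case (I).} Here $w=w_s+w_\ell$ with $w_s\in W^{1,1}_{\rm loc}(\R^3)$ and $w_\ell\in C^2(\R^3)$. For some $0<\delta<1$,
$$|\nabla w_s(x)|\le C|x|^{-2-\delta}\ \text{ for large }|x|,\qquad|\nabla^jw_\ell(x)|\le C\jb x^{-j-\delta}\ \text{ for }j=1,2.$$
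Put $\theta=0$ if $w_\ell=0$, and $\theta=1$ otherwise. The datum is Lipschitz, with
$$\|f^0\|_*:=\big\|\jb x^{m+\theta}\jb p^8(|f^0|+|\nabla f^0|)\big\|_{L^\infty}<\infty.$$
A solution is a function transported by the characteristics of its own field $E$, where $E$ and $\nabla E$ are continuous, and bounded on compact time intervals.

\smallskip
\noindent\textbf{Case (II).} Here $w\in C^1(\R^3\setminus\{0\})$ and $|w(x)|+|x||\nabla w(x)|\le C|x|^{-\alpha}$ for some $2\le\alpha<3$. Put $\theta=0$ and $\delta=\alpha-1$. The datum lies in the Schwartz space $\cS$, we set $\|f^0\|_*:=\|f^0\|_{3,25}$, and solutions are $C^1$ in time with values in $\cS$.

\smallskip
Case (I) contains the Yukawa potential and $\pm|x|^{-\alpha}$ for $1<\alpha<2$, with $w_\ell=0$. It contains $\pm|x|^{-\alpha}$ for $0<\alpha\le1$ with any $\delta<\alpha$, if $w_s$ is obtained by cutting $w$ off smoothly near the origin. So every locally integrable inverse power is covered.

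Hong and Pankavich \cite{HP1} proved that scattering states converge at the rate $c^{-2}$ for small data and $1<\alpha<2$. They left long-range potentials for future work, and described $c^{-2}$ as the rate believed to be correct. To our knowledge, theirs is the only earlier result on this limit for \eqref{V}. More is known for fixed $c$. For the Coulomb potential, decay of small solutions goes back to Bardos and Degond \cite{BD}; see \cite{Wang} for the relativistic equation. Modified scattering for $c=\infty$ was proved in \cite{CK,IPWW}, and by Pankavich \cite{P} for large solutions with a sufficiently decaying field. For $c=\infty$ and small data, it was extended to $\alpha$ slightly below $1$ by Huang and Kwon \cite{HK}, to $\frac12<\alpha<1$ by Hong and Pankavich \cite{HP2}, and to $0<\alpha\le\frac12$ by Huang and Xie \cite{HX}. The last result uses about $1/\alpha$ derivatives of the data. Local solutions for potentials more singular than $|x|^{-2}$ were constructed in \cite{CJ,Chaub}.

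\subsection{Outline of results}

For a field $E$, with $\|\cdot\|_\infty$ the supremum norm in $x$, let
$$a[E](t)=\|E(t)\|_\infty+(1+t)\|\nabla E(t)\|_\infty,\qquad e_k[E](t)=\sum_{j\le k}(1+t)^{1+j}\|\nabla^jE(t)\|_\infty.$$
Put $\mathfrak a=a$ in Case (I) and $\mathfrak a=e_2$ in Case (II). We call a solution \emph{dispersive} if it is global and $\int_0^\infty\mathfrak a[E]\,dt<\infty$.

\begin{theorem}[Global solutions]\label{T1}
For each $c$, equation \eqref{V} has a unique maximal solution. Assume that either
\begin{enumerate}
\item[(a)] $\|f^0\|_*$ is sufficiently small, depending on $w$ and $m$, or
\item[(b)] the non-relativistic solution $f_\infty$ is dispersive.
\end{enumerate}
Then there is $c_0<\infty$, with $c_0=1$ under \textup{(a)}, such that $f_c$ is dispersive for $c_0\le c\le\infty$. Moreover,
\begin{equation}\label{decay}
\sup_{c_0\le c\le\infty}\ \sup_{t\ge0}\ r_k[\rho_c](t)<\infty
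\end{equation}
for $k=1$ in Case \textup{(I)}, and for every $k$ in Case \textup{(II)}.
\end{theorem}

The asymptotic motion is described by a modifier $Y_c(t,p)$. If $\theta=0$, it is $Y_c=tv_c(p)$. If $\theta=1$, it is the solution of
\begin{equation}\label{HJ}
\partial_tY_c+\big(F_c(t,Y_c)\cdot\nabla_p\big)Y_c=v_c(p),\qquad Y_c(0,p)=0,
\end{equation}
where $F_c=\mathbf 1_{t\ge T}\nabla w_\ell*\rho_c$. Here $T$ is a fixed large time independent of $c$, and $T=0$ under (a). We set
$$g_c(t,x,p)=f_c\big(t,x+Y_c(t,p),p\big).$$
In the next three theorems we assume (a) or (b). Implicit constants are independent of $t,x,p$ and $c\in[c_0,\infty]$.

\begin{theorem}[Scattering]\label{T2}
The modifier exists for all time, and there is $f_c^+\ge0$ such that
$$|g_c(t,x,p)-f_c^+(x,p)|\lesssim(1+t)^{-\delta}\jb x^{-m}\jb p^{-8}.$$
\end{theorem}

The following is our main result.

\begin{theorem}[Non-relativistic limit]\label{T3}
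We have $\|(\rho_c-\rho_\infty)(t)\|_{(t)}\lesssim c^{-2}$ and
\begin{equation}\label{main}
|g_c(t)-g_\infty(t)|+|f_c^+-f_\infty^+|\lesssim c^{-2}\jb x^{-m}\jb p^{-5}.
\end{equation}
In Case \textup{(II)}, every Schwartz seminorm of $f_c^+-f_\infty^+$ is $O(c^{-2})$. In Case \textup{(I)},
\begin{equation}\label{mainL1}
\|f_c^+-f_\infty^+\|_{L^1}\le Cc^{-2}\big\|\jb x^\theta\jb p^3\nabla f^0\big\|_{L^1},
\end{equation}
and under \textup{(a)} the constant $C$ depends only on $w$ and $m$.
\end{theorem}

For $\frac12<\alpha\le1$, and in particular for the Vlasov--Poisson system, scattering states are usually defined through an explicit correction \cite{IPWW,P,HP2}. The limit holds in that normalization too.

\begin{theorem}[Explicit modifiers]\label{T4}
Let $w=\pm|x|^{-\alpha}$ with $\frac12<\alpha\le1$, and let $\|\jb xf^0\|_*<\infty$. Put $\ell(t)=\int_1^ts^{-\alpha}ds$. Then the uniform limits
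\begin{align*}
\cE_c^+(u)&=\lim_{t\to\infty}t^{1+\alpha}E_c(t,tu),\\
f_c^D(x,p)&=\lim_{t\to\infty}f_c\Big(t,x+tv_c(p)-\ell(t)\A_c(p)\cE_c^+(v_c(p)),p\Big)
\end{align*}
exist, and $|f_c^D-f_\infty^D|\lesssim c^{-2}\jb x^{-m}\jb p^{-5}$.
\end{theorem}

Finally, the rate $c^{-2}$ is attained in almost every Galilean frame.

\begin{theorem}[Optimality]\label{T5}
Let $w$ be even and tend to zero at infinity. Suppose that $f^0$ has compact support, that $f_\infty$ is dispersive, and that
$$U:=-\frac12\int(w*\rho^0)\rho^0\,dx\ne0,\qquad\rho^0=\int f^0dp.$$
Then each datum $f^0(x,p-p_0)$ satisfies \textup{(b)}. For all $p_0\in\R^3$ outside the zero set of a non-zero polynomial, its scattering states obey
$$\liminf_{c\to\infty}c^2\Big\|\int(f_c^+-f_\infty^+)\,dx\Big\|_{L^1_p}>0.$$
\end{theorem}

For $w=\pm|x|^{-\alpha}$, the condition $U\neq0$ only says that $f^0\not\equiv0$. The lower bound concerns momentum marginals, so no other choice of $Y_c$ gives a better rate.

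\begin{remark}
The main theorem of \cite{HP1} is contained in \eqref{mainL1}, under (a) with $w_\ell=0$ and $\delta=\alpha-1$. In that case Theorem \ref{T2} gives the time rate $(1+t)^{1-\alpha}$, which comes from integrating $t\|E_c(t)\|_\infty$. We neither use nor claim the rate $(1+t)^{-\alpha}$ stated in \cite[Theorem 1.2]{HP1}.
\end{remark}

\begin{remark}
Hypothesis (b) is necessary for \eqref{decay}, by Lemma \ref{kernel}. It fails, for example, for gravitational steady states. It holds for suitable data of any mass (Remark \ref{large}), but we do not determine all data that satisfy it. For $\alpha\le\frac12$ we treat the modifier \eqref{HJ}, and not the finite expansion of \cite{HX}.
\end{remark}

\subsection{Quantum mechanical analogy}

Equation \eqref{HJ} is the $p$-gradient of the Hamilton--Jacobi equation that H\"ormander \cite{Hor} used to define wave operators for long-range Schr\"odinger operators. Its classical version for a prescribed time-decaying force is developed in \cite[Chapter 1]{DG}. The correction in Theorem \ref{T4} corresponds to that of Dollard \cite{Dol}. For nonlinear waves, a non-relativistic limit of scattering theory was obtained by Nakanishi \cite{Nak}.

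\subsection{Outline of the proofs}

Following \cite{HP1}, we write $g_c(t)=f^0\circ\cW(t)^{-1}$ with a finite-time wave operator $\cW(t)$, but we replace the free flow by $Y_c$. A nonlinear action, in different coordinates, also underlies \cite{HX}. The matrix $\nabla_pY_c$ solves a Riccati equation, which we estimate in the metric given by $\A_c$. This yields dispersion uniformly in $c$. Only the late-time part of the field has to be small. The rest enters through linear Volterra inequalities, and this is why large solutions are allowed. To compare two solutions, we interpolate their fields and their values of $c^{-2}$ linearly, and differentiate along the segment.

In Case (II) the field loses regularity relative to the density. We recover the loss by averaging in $p$ and $t$. This mechanism is due to Han-Kwan and Rousset \cite{HKR}; see also \cite{Chaub}. We prove a pointwise version that is global in time and uniform in $c$. Theorem \ref{T5} comes from conservation of energy.

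\subsection{Organization of the paper}

Section 2 collects elementary estimates, and Section 3 treats the linear equation with a given field. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorems \ref{T3}--\ref{T5} in Section 5.

\section{Preliminaries}

We use the parameter $\eps=c^{-2}\in[0,1]$ and usually omit the index $c$. Constants never depend on $\eps$. We put $\eta_*=1/16$. Relations involving derivatives of Lipschitz functions hold almost everywhere.

\subsection{Properties of the relativistic velocity}

Direct computation gives
$$\A=\gamma^{-1}I-\eps\gamma^{-3}p\otimes p,\qquad\A^{-1}=\gamma(I+\eps p\otimes p),\qquad\partial_\eps v=-\tfrac12\gamma^{-3}|p|^2p.$$
The eigenvalues of $\A$ are $\gamma^{-1},\gamma^{-1},\gamma^{-3}$. Let $\mu(p)=\jb p^3\gamma(p)^{-3}\ge1$. Since $|\nabla^k\gamma^s|\le C_{k,s}\eps^{k/2}\gamma^{s-k}$, for each $k\ge0$ we have
\begin{equation}\label{vel}
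|\nabla^k\A|\lesssim1,\qquad|\nabla^k\A^{-1}|\lesssim\jb p^3,\qquad|\nabla^k\partial_\eps v|\lesssim\mu.
\end{equation}
For a matrix $S$, let $|S|$ be its operator norm and let $|S|_q=|\A(q)^{-1/2}S\A(q)^{-1/2}|$.

\begin{lemma}\label{matrix}
\textup{(i)} $|S|\le|S|_q$ and $|S_1KS_2|_q\le|S_1|_q|K||S_2|_q$.

\textup{(ii)} If $|p-q|\le\eta_*$, then $|\A(p)-\A(q)|_q\le\frac14$ and $|\partial_{p_i}\A(p)|_q\le4$.

\textup{(iii)} If $\tau>0$ and $|S-\tau\A(q)|_q\le\tau/2$, then
$$|S^{-1}|\le2\gamma(q)^3\tau^{-1},\qquad|S^{-1}KS^{-1}|\le4\gamma(q)^3\tau^{-2}|K|_q.$$
\end{lemma}

\begin{proof}
Part (i) follows from $|\A|\le1$, and (iii) from $|\A^{-1}|=\gamma^3$ and a Neumann series. For a unit vector $n$, differentiation gives
$$h\cdot(\partial_n\A)h=-\eps\gamma^{-2}\big((p\cdot n)\,h\cdot\A h+2(p\cdot h)\,n\cdot\A h\big).$$
We have $|h|^2\le\gamma^3h\cdot\A h$, $|n\cdot\A h|^2\le\gamma^{-1}h\cdot\A h$ and $\eps|p|\le\gamma$. Hence $\pm\partial_n\A\le3\A$, and so $e^{-3|p-q|}\A(q)\le\A(p)\le e^{3|p-q|}\A(q)$. Since $e^{3/16}<\frac54$, (ii) follows.
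\end{proof}

\subsection{Basic inequalities}

For $Y:\R^3\to\R^3$ and $h=h(z,p)$, define
$$\cT_Yh(x)=\int h(x-Y(p),p)\,dp.$$

\begin{lemma}[Dispersion]\label{disp}
Let $Y\in C^1$, and let $B=\nabla Y$ be symmetric with $B\ge\frac t3\A$. Then, for any $m>3$,
$$\|\cT_Yh\|_{(t)}\lesssim\|\jb z^m\jb p^5h\|_{L^\infty}.$$
\end{lemma}

\begin{proof}
The $L^1$ bound is immediate, as is the $L^\infty$ bound for $t\le1$. For $t\ge1$, the map $Y$ is injective because $B>0$, and $\det B\ge(t/3)^3\jb p^{-5}$. Now change variables to $z=x-Y(p)$.
\end{proof}

If also $t>0$ and $Y\in C^2$, then for a $C^1$ vector field $\zeta(p)$,
\begin{equation}\label{ibp}
\cT_Y[\zeta\cdot\nabla_zh]=\cT_Y[\dv_p(hB^{-1}\zeta)].
\end{equation}
Indeed, the integrands differ by the divergence of $p\mapsto(hB^{-1}\zeta)(x-Y(p),p)$. This field will always be $O(\jb p^{-5})$, so there is no boundary term.

In Case (II) we fix $0<\sigma<3-\alpha$ and write $[\,\cdot\,]_\sigma$ for the H\"older seminorm.

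\begin{lemma}[Convolution bounds]\label{kernel}
In Case \textup{(I)},
\begin{equation}\label{KI}
\|\nabla w_s*\rho\|_\infty+\|\nabla^2w_\ell*\rho\|_\infty+\frac{\|\nabla w_\ell*\rho\|_\infty}{1+t}\lesssim\frac{\|\rho\|_{(t)}}{(1+t)^{2+\delta}}.
\end{equation}
If $K$ is one of these three kernels and $\nu>0$, then
\begin{equation}\label{soft}
\|K*\nabla\rho\|_\infty\le\nu\|\nabla\rho\|_{(0)}+C_\nu\|\rho\|_\infty.
\end{equation}
In Case \textup{(II)},
\begin{equation}\label{KII}
\|w*\rho\|_\infty+(1+t)^\sigma[w*\rho]_\sigma\lesssim(1+t)^{-\alpha}\|\rho\|_{(t)},
\end{equation}
and consequently
\begin{equation}\label{er}
e_{k-1}[\nabla(w*\rho)](t)\lesssim(1+t)^{-\alpha}r_k[\rho](t).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{KI} and \eqref{KII}, split the kernel at radius $R(1+t)$, with $R$ large and fixed. Use $\|\rho\|_{L^\infty}$ inside and $\|\rho\|_{L^1}$ outside. For the H\"older seminorm, first use
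$$|w(x)-w(y)|\lesssim|x-y|^\sigma\big(|x|^{-\alpha-\sigma}+|y|^{-\alpha-\sigma}\big).$$
For \eqref{soft}, approximate $K$ in $L^1+L^\infty$ by a function in $C_c^\infty$.
\end{proof}

\begin{lemma}[Singular Gr\"onwall inequality]\label{abel}
Let
$$\kappa(t,s)=(1+s)^{-1-\sigma}\Big(\frac{1+t}{t-s}\Big)^{1-\sigma}.$$
If $r\ge0$ is locally bounded and $r(t)\le K_0+K_1\int_{t_0}^t\kappa(t,s)r(s)ds$ on $[t_0,t_1)\subset[0,\infty)$, then $r\le C(K_1,\sigma)K_0$.
\end{lemma}

\begin{proof}
With $u(t)=t/(1+t)$ we have $\kappa\,ds=(u(t)-u(s))^{\sigma-1}du(s)$. Choose $L$ so that $K_1\int_0^\infty y^{\sigma-1}e^{-Ly}dy\le\frac12$. Then $\sup e^{-Lu}r\le2K_0$, and $u\le1$.
\end{proof}

\subsection{Analysis of the characteristic flow}\label{setting}

From here through Section \ref{dens}, we are given two gradient fields $E,F$ on $[0,t_*)\times\R^3$. They and their gradients are continuous, apart from finitely many jumps in $t$, and
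\begin{equation}\label{H}
\int_0^{t_*}a[F]\,dt\le\eta_*,\qquad\int_0^{t_*}\big(a[E]+(1+t)\|E-F\|_\infty\big)dt\le M.
\end{equation}
Constants depend only on $M$ and $m$. Some estimates involve
$$b(t)=(1+t)^2\big(\|\nabla(E-F)\|_\infty+\|\nabla^2F\|_\infty\big),\qquad\cB(t)=1+\int_0^tb\,ds.$$
In those, we assume that $\nabla^2F$ has the same continuity, and that $F=0$ if $\theta=0$.

We also allow $(\eps,E,F)$ to depend affinely on $\lambda\in[0,1]$. Conditions \eqref{H} and $\cB\le M$ are convex, so they need only be checked at $\lambda=0,1$. A prime denotes $\partial_\lambda$, and
$$\cD(t)=|\eps'|+\int_0^t\big(a[F']+(1+s)\|E'-F'\|_\infty\big)ds.$$
Let $(X,P)$ solve $\dot X=v(P)$, $\dot P=E(t,X)$ with initial value $(x,p)$.

\begin{lemma}\label{flow}
We have $|P-p|\le M$ and
$$|\nabla_{x,p}P|+\frac{|\nabla_{x,p}X|}{1+t}\lesssim1,\qquad|P'|+\frac{|X'|}t\lesssim\mu(p)\cD(t).$$
The derivative bounds also hold for the flow of $F$.
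\end{lemma}

\begin{proof}
The first bound is clear, and it gives $\mu(P)\sim\mu(p)$. We have $\dot X'=\eps'\partial_\eps v+\A P'$ and $\dot P'=E'+\nabla E\,X'$. With $y(t)=\sup_{s\le t}|P'(s)|$, this gives $|X'|\le t(C\mu|\eps'|+y)$ and
$$y(t)\le\cD(t)+\int_0^ts\|\nabla E\|_\infty(C\mu|\eps'|+y)\,ds.$$
Apply Gr\"onwall's inequality. For derivatives in $(x,p)$, the same argument applies with unit initial data and no source terms.
\end{proof}

\section{Wave operator formulation}

\subsection{The modified free flow}

Let $(\xi,\pi)(t,q)$ solve
$$\dot\xi=v(\pi),\qquad\dot\pi=F(t,\xi),\qquad(\xi,\pi)(0)=(0,q).$$
By \eqref{H} and the argument just given, $|\pi-q|\le\eta_*$ and $|\nabla_q\pi-I|\le\frac1{15}$. So $\pi(t,\cdot)$ is a diffeomorphism of $\R^3$. We define $Y$ by $Y(t,\pi(t,q))=\xi(t,q)$. By the method of characteristics, this is the unique solution of \eqref{HJ} with the field $F$.

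\begin{lemma}\label{mod}
The matrix $B=\nabla_pY$ is symmetric, $B\ge\frac t3\A$, $|B|\le2t$, and
$$|B^{-1}|\lesssim\gamma^3t^{-1},\qquad|\nabla B|\lesssim t\cB,\qquad|\nabla B^{-1}|\lesssim\gamma^3t^{-1}\cB.$$
If $\cB\le M$, then $|Y'|+|B'|\lesssim t\mu\cD$.
\end{lemma}

\begin{proof}
The matrix $\sB=B(t,\pi)=\nabla_q\xi(\nabla_q\pi)^{-1}$ solves
$$\dot\sB=\A(\pi)-\sB\,\nabla F(t,\xi)\,\sB,\qquad\sB(0)=0,$$
so it is symmetric. As long as $|\sB(s)|_q\le2s$ on $[0,t]$, Lemma \ref{matrix} gives
$$|\sB(t)-t\A(q)|_q\le\frac t4+4\int_0^ts^2\|\nabla F\|_\infty ds\le\frac t2.$$
By continuity this holds for all $t$. The bounds on $B$ and $B^{-1}$ follow from Lemma \ref{matrix}.

For $D=\partial_{q_i}$ or $D=\partial_\lambda$,
$$\frac d{dt}D\sB=D[\A(\pi)]-\sB\,D[\nabla F(t,\xi)]\,\sB-D\sB\,\nabla F\,\sB-\sB\,\nabla F\,D\sB.$$
In either norm $|\cdot|$ or $|\cdot|_q$, the last two terms are at most $4a[F]$ times the norm of $D\sB$. For $D=\partial_{q_i}$, the first two terms are $O(1+tb)$ in $|\cdot|_q$. Hence $|\partial_{q_i}\sB|_q\lesssim t\cB$. With Lemma \ref{matrix}(i) and (iii), this bounds $\nabla B$ and $\nabla B^{-1}$.

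For $D=\partial_\lambda$, the first two terms are $O(\mu\cD(1+tb)+t\,a[F'])$ in $|\cdot|$, by \eqref{vel} and Lemma \ref{flow}. Hence $|\sB'|\lesssim t\mu\cD$. Finally, at $p=\pi$ we have $Y'=\xi'-B\pi'$ and $B'=\sB'-(\pi'\cdot\nabla)B$.
\end{proof}

\subsection{Finite-time modified wave operator}

Define
$$\cW(t)(x,p)=(Z,P),\qquad Z=X-Y(t,P).$$
If $f$ solves the linear Vlasov equation with field $E$ and datum $f^0$, then
$$g(t,z,p):=f(t,z+Y(t,p),p)=f^0\big(\cW(t)^{-1}(z,p)\big).$$
In this section $f^0$ may change sign.

\begin{lemma}\label{wave}
The map $\cW(t)$ preserves volume, $\jb Z\sim\jb x$ and $\jb P\sim\jb p$. With the left sides evaluated at $\cW(t)(x,p)$ and the right sides at $(x,p)$,
\begin{equation}\label{gd}
|\nabla_zg|\lesssim|\nabla f^0|,\qquad|\nabla_pg|\lesssim\cB\jb x^\theta|\nabla f^0|.
\end{equation}
If $\cB\le M$, then also
\begin{align}
|g'|&\lesssim\cD\jb x^\theta\jb p^3|\nabla f^0|,\label{gl}\\
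|\partial_tg|&\lesssim\big(a[F]+(1+t)\|E-F\|_\infty\big)\jb x^\theta|\nabla f^0|.\label{gt}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{HJ}, $\dot Z=-B(t,P)G$, where $G=E(t,X)-F(t,X-Z)$. Since
\begin{equation}\label{G}
|G|\le\|E-F\|_\infty+\|\nabla F\|_\infty|Z|,
\end{equation}
Gr\"onwall's inequality in both time directions gives $\jb Z\sim\jb x$. Moreover $\int t|G|dt\lesssim\jb x$, and this integral is $O(1)$ if $F=0$.

Let $D$ be a derivative in $(x,p)$. Then
\begin{equation}\label{DG}
DG=\big[\nabla(E-F)(X)+\nabla F(X)-\nabla F(X-Z)\big]DX+\nabla F(X-Z)DZ.
\end{equation}
Lemmas \ref{flow} and \ref{mod} give
$$|D\dot Z|\lesssim\cB\,t|G|+b\jb x^\theta+a[F]|DZ|,$$
so $|DZ|\lesssim\cB\jb x^\theta$. For $D=\partial_\lambda$, one adds $(E'-F')(X)+F'(X)-F'(X-Z)$ to \eqref{DG}. If $\cB\le M$, we get
$$|\dot Z'|\lesssim\mu\cD\big(t|G|+b\jb x^\theta\big)+\dot\cD\jb x^\theta+a[F]|Z'|,$$
so $|Z'|\lesssim\mu\cD\jb x^\theta$.

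The map $\cW(t)$ is a Hamiltonian flow followed by a shear with symmetric matrix $B$. It is therefore symplectic, and
$$(\nabla\cW)^{-1}=\begin{pmatrix}(\nabla_pP)^T&-(\nabla_pZ)^T\\-(\nabla_xP)^T&(\nabla_xZ)^T\end{pmatrix}.$$
Thus $\nabla_zg$ involves only derivatives of $P$, and $\nabla_pg$ only those of $Z$. This proves \eqref{gd}. Differentiating $g(t,Z,P)=f^0$ gives $g'=-Z'\cdot\nabla_zg-P'\cdot\nabla_pg$ and $\partial_tg=BG\cdot\nabla_zg-E\cdot\nabla_pg$. These yield \eqref{gl} and, with \eqref{G}, \eqref{gt}.
\end{proof}

\subsection{Density function estimates}\label{dens}

Here $\|\cdot\|_*$ is the norm of Case (I).

\begin{proposition}\label{density}
The density $\rho=\cT_Yg$ of the linear solution satisfies
\begin{align}
\|\rho(t)\|_{(t)}&\lesssim\|\jb x^m\jb p^5f^0\|_{L^\infty},\label{d0}\\
r_1[\rho](t)&\lesssim\cB(t)\|f^0\|_*,\label{d1}\\
\|\rho'(t)\|_{(t)}&\lesssim\cD(t)\|f^0\|_*\qquad\text{if }\cB\le M.\label{d2}
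\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{d0} follows from Lemmas \ref{disp}, \ref{mod} and \ref{wave}. Lemma \ref{wave} also gives
$$|g|+|\nabla_zg|+\cB^{-1}|\nabla_pg|\lesssim\jb z^{-m}\jb p^{-8}\|f^0\|_*.$$
Since $\nabla\rho=\cT_Y\nabla_zg$, this proves \eqref{d1} for $t\le1$. For $t\ge1$ we use \eqref{ibp} with a constant unit vector $\zeta$. By Lemma \ref{mod},
$$|\dv_p(gB^{-1}\zeta)|\lesssim t^{-1}\cB\jb z^{-m}\jb p^{-5}\|f^0\|_*,$$
and Lemma \ref{disp} applies. Finally, \eqref{ibp} with $\zeta=Y'$ gives
$$\rho'=\cT_Y\big[g'-\dv_p(gB^{-1}Y')\big].$$
Here $|B^{-1}Y'|+|\dv(B^{-1}Y')|\lesssim\gamma^3\mu\cD=\jb p^3\cD$. Together with \eqref{gl} and Lemma \ref{disp}, this proves \eqref{d2}.
\end{proof}

\subsection{An averaging estimate for singular potentials}

We turn to Case (II), where $Y=tv(p)$. Write $\cT_t=\cT_{tv}$ and $y=(z,p)$. By \eqref{ibp}, for constant $\zeta$,
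$$(1+t)\zeta\cdot\nabla\cT_th=\cT_t\big[\zeta\cdot\nabla_zh+\dv_p(h\A^{-1}\zeta)\big].$$
Iterating and using \eqref{vel}, we get
\begin{equation}\label{comm}
(1+t)^k\nabla^k\cT_th=\sum_{|\beta|\le k}\cT_t[c_{k\beta}(p)\partial^\beta h],\qquad|c_{k\beta}|+|\nabla c_{k\beta}|\lesssim\jb p^{3k}.
\end{equation}
For a smooth field $E$, the profile solves $\partial_tg+\cV[E]\cdot\nabla g=0$, where
$$\cV[E](t,y)=\big(-t\A(p)E(t,z+tv(p)),\ E(t,z+tv(p))\big).$$
By \eqref{vel}, $\|\cV[E](t)\|_{C^k}\lesssim e_k[E](t)$. Let $\Psi_{s,t}=\cW(s)\circ\cW(t)^{-1}$ be the flow of $\cV[E]$. We call an interval $J$ \emph{short} if $\int_Je_2[E]\,dt\le\eta_*$; it may be unbounded. For $s,t$ in a short interval, Gr\"onwall's inequality gives
\begin{equation}\label{Psi}
|\Psi_{s,t}(y)-y|+|\nabla\Psi_{s,t}|+|\nabla^2\Psi_{s,t}|\lesssim1.
\end{equation}
The left side of the next estimate contains $k+1$ derivatives of $\varrho$, and the right side only $k$.

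\begin{lemma}[Averaging]\label{avg}
Let $s<t$ lie in a short interval, let $\varrho\in\cS(\R^3)$, and let $|\beta|\le k$. For $H\in C^1(\R^6;\R^6)$,
$$\Big\|\cT_t\Big[H\cdot\big(\partial^\beta\cV[\nabla(w*\varrho)]\big)(s,\Psi_{s,t})\Big]\Big\|_{(t)}\le C_k\,\kappa(t,s)\,r_k[\varrho](s)\,\|H\|_{1,16}.$$
\end{lemma}

\begin{proof}
In this proof, $(X,P)(r)$ is the characteristic of $E$ through $(x,p)$ at time $t$. We claim that for smooth $\phi$ and $h:\R^6\to\R^3$,
\begin{equation}\label{claim}
\Big\|\int h(x-tv(p),p)\cdot\nabla\phi(X(s))\,dp\Big\|_{(t)}\lesssim\Big(\frac{1+t}{t-s}\Big)^{1-\sigma}[\phi]_\sigma\|h\|_{1,16}.
\end{equation}
This implies the lemma. Indeed, $\partial^\beta\cV[\nabla(w*\varrho)](s,y)$ is a sum of terms
$$(1+s)^{|\beta'|+1}C(s,p)\,\nabla(w*\partial^{\beta'}\varrho)(z+sv(p)),\qquad|\beta'|\le k,$$
with matrices $C$ bounded in $C^1_p$. Apply \eqref{claim}, \eqref{Psi} and \eqref{KII}, and note that $1-\alpha-\sigma\le-1-\sigma$.

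To prove \eqref{claim}, let $Q(r)=-\nabla_pX(r)$ and $S(s,r)=\int_s^r\A(P(\tau))d\tau$. The variational equations give $\nabla_pP(r)=I+\int_r^t\nabla E\,Q\,d\tau$ and
\begin{equation}\label{Q}
Q(s)=S(s,t)+\int_s^tS(s,r)\nabla E(r,X(r))Q(r)\,dr.
\end{equation}
By Lemma \ref{matrix}, $|S(s,r)-(r-s)\A(p)|_p\le\frac14(r-s)$. As the interval is short, \eqref{Q} gives $\sup_{s\le r\le t}|Q(r)|_p\le2(t-s)$, and then
$$|Q(s)-(t-s)\A(p)|_p\le\big(\tfrac14+\tfrac52\eta_*\big)(t-s)\le\tfrac12(t-s).$$
In particular $|\nabla_pP|\lesssim1+t$, so $|\nabla_pS(s,r)|\lesssim(1+t)(r-s)$. Differentiating \eqref{Q}, we obtain
$$|\nabla_pQ(s)|\le C(1+t)(t-s)+\eta_*\sup_{s\le r\le t}|\nabla_pQ(r)|,$$
whence $|\nabla_pQ(s)|\lesssim(1+t)(t-s)$. By Lemma \ref{matrix}(iii),
\begin{equation}\label{Qinv}
|Q(s)^{-1}|\lesssim\frac{\gamma^3}{t-s},\qquad|\nabla_pQ(s)^{-1}|\lesssim\gamma^6\frac{1+t}{t-s}.
\end{equation}

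Let $x_*=\frac{1+s}{1+t}x$, which does not depend on $p$. With $z=x-tv(p)$, we have $x-(t-s)v(p)-x_*=\frac{t-s}{1+t}(z-v(p))$. Also
$$|X(s)-x+(t-s)v(p)|\le\int_s^t(r-s)\|E(r)\|_\infty dr\le\eta_*\frac{t-s}{1+t},$$
because $(r-s)/(1+r)$ increases with $r$. Hence $|X(s)-x_*|\lesssim\frac{t-s}{1+t}\jb y$. After an integration by parts, the integral in \eqref{claim} equals
$$\int\big(\phi(X(s))-\phi(x_*)\big)\dv_p\big[Q(s)^{-1}h(x-tv(p),p)\big]dp.$$
By \eqref{Qinv}, it is at most $C(\frac{1+t}{t-s})^{1-\sigma}[\phi]_\sigma\|h\|_{1,16}\,\cT_t\jb y^{-9}$. Lemma \ref{disp} with $m=4$ finishes the proof.
\end{proof}

\section{Uniform bounds and scattering for the Vlasov equation}

A solution of \eqref{V} on $[0,t_*)$ will be called \emph{$(M,T_0)$-controlled} if $\int_0^{t_*}\mathfrak a[E]dt\le M$ and, in Case (I), $\int_{[T_0,t_*)}a[E]dt\le\eta_*$. Constants may now depend on $w,m,M,T_0$. They may also depend on an upper bound for $\|f^0\|_*$ in Case (I), and on bounds for the Schwartz seminorms of $f^0$ in Case (II). They never depend on $t_*$.

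\subsection{A priori bounds}

\begin{proposition}\label{apI}
In Case \textup{(I)}, there is a time $T$, common to all $(M,T_0)$-controlled solutions, with the following property. For $F=\mathbf 1_{t\ge T}\nabla w_\ell*\rho$, condition \eqref{H} holds with a larger $M$, $\cB\lesssim1$, and
\begin{equation}\label{apIb}
r_1[\rho]+(1+t)^{1+\delta}\big(a[E]+a[F]\big)+(1+t)^{2+\delta}a[E-F]\lesssim\|f^0\|_*.
\end{equation}
If $\|f^0\|_*$ is small enough, one can take $T=0$.
\end{proposition}

\begin{proof}
On compact time intervals, Proposition \ref{density} with $F=0$ shows that $r_1[\rho]$ is bounded. As $f\in C_tL^1$, it follows that $\rho\in C_t(L^1\cap L^\infty)$. By \eqref{soft}, the fields below have the continuity required in Section \ref{setting}.

First apply \eqref{d0} with the auxiliary field $\mathbf 1_{t\ge T_0}E$ in place of $F$. This gives $\|\rho\|_{(t)}\lesssim\|f^0\|_*$. By \eqref{KI},
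$$a[\nabla w_\ell*\rho]+(1+t)\|\nabla w_s*\rho\|_\infty\lesssim(1+t)^{-1-\delta}\|f^0\|_*.$$
So \eqref{H} holds for the field $F$ of the statement if $T$ is large, or if $T=0$ and $f^0$ is small. Next,
$$\nabla(E-F)=(\nabla w_s+\mathbf 1_{t<T}\nabla w_\ell)*\nabla\rho,\qquad\nabla^2F=\mathbf 1_{t\ge T}\nabla^2w_\ell*\nabla\rho.$$
Hence \eqref{KI} and \eqref{d1} give
$$\dot\cB=b\lesssim(1+t)^{-1-\delta}r_1[\rho]\lesssim(1+t)^{-1-\delta}\cB.$$
Thus $\cB\lesssim1$, and \eqref{apIb} follows from \eqref{d1} and \eqref{KI}.
\end{proof}

\begin{proposition}\label{apII}
In Case \textup{(II)}, a controlled solution satisfies
$$r_k[\rho](t)+(1+t)^\alpha e_k[E](t)+\|g(t)\|_{k,N}\le C_{k,N}\qquad\text{for all }k,N.$$
If $M\le\eta_*$, then $r_3[\rho]\le C\|f^0\|_*$, where $C$ depends on the datum only through an upper bound for $\|f^0\|_*$. All constants depend on $w$ only through \eqref{KII}.
\end{proposition}

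\begin{proof}
Divide $[0,t_*)$ into at most $16M+1$ short intervals. It suffices to prove the bounds on one such interval $J$, assuming that $g$ is bounded in $\cS$ at its left endpoint $t_0$.

We bound $r_k=r_k[\rho]$ by induction on $k\ge3$. We may assume $\int_Je_{k-2}[E]\lesssim1$. This is clear for $k=3$, and follows from the previous step and \eqref{er} for $k>3$. Put
$$\Lambda(t)=1+\int_{t_0}^t\kappa(t,s)r_k(s)\,ds.$$
Since $(1+s)^{-\alpha}\le\kappa(t,s)$, \eqref{er} gives $\int_{t_0}^te_{k-1}[E]\lesssim\Lambda(t)$.

Write $\cV=\cV[E]$. For $t_0\le s\le t$ and $n\ge2$,
$$\partial_s\nabla^n\Psi_{s,t}=\nabla\cV\,\nabla^n\Psi_{s,t}+\nabla^n\cV\,(\nabla\Psi_{s,t})^{\otimes n}+R_n.$$
Here $R_n$ is a sum of terms $\nabla^j\cV\,\nabla^{n_1}\Psi\cdots\nabla^{n_j}\Psi$ with $2\le j\le n-1$, $n_i\ge1$ and $\sum n_i=n$. Gr\"onwall's inequality gives $|\nabla^n\Psi_{s,t}|\lesssim1$ for $n\le k-2$, and $|\nabla^{k-1}\Psi_{s,t}|\lesssim\Lambda(t)$. In $R_k$, a factor $\nabla^{k-1}\Psi$ occurs only if $j=2$, and then only once. So $\int_{t_0}^t|R_k|ds\lesssim\Lambda(t)$. Variation of constants gives
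\begin{equation}\label{top}
\nabla^k\Psi_{t_0,t}=-\int_{t_0}^t(\nabla\Psi_{t_0,s})(\Psi_{s,t})\,(\nabla^k\cV)(s,\Psi_{s,t})\,(\nabla\Psi_{s,t})^{\otimes k}ds+O(\Lambda(t)).
\end{equation}

Now apply \eqref{comm} to $g(t)=g(t_0)\circ\Psi_{t_0,t}$, and let $N=3k+16$. In the derivatives of $g(t)$ of order at most $k$, all terms are $O(\Lambda(t)\|g(t_0)\|_{k,N}\jb y^{-N})$, except for $\nabla g(t_0,\Psi_{t_0,t})$ times the integral in \eqref{top}. We treat the former by Lemma \ref{disp} and the latter by Lemma \ref{avg}. By \eqref{Psi}, the coefficients that occur there satisfy $\|H\|_{1,16}\lesssim\|g(t_0)\|_{2,N}$. Therefore
$$r_k(t)\lesssim\|g(t_0)\|_{k,3k+16}\Big(1+\int_{t_0}^t\kappa(t,s)r_k(s)\,ds\Big),$$
and Lemma \ref{abel} closes the induction. For $k=3$ the constant here depends only on \eqref{KII}, which gives the assertion for $M\le\eta_*$. Finally, \eqref{er} bounds every $e_k[E]$. So all derivatives of $\Psi$ are bounded on $J$, and $g$ is bounded in $\cS$.
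\end{proof}

\subsection{Comparison of two solutions}

\begin{proposition}\label{comp}
Let $f_0,f_1$ be $(M,T_0)$-controlled solutions on $[0,t_*)$ with the same datum and with parameters $\eps_0,\eps_1$. Put $\bar\eps=|\eps_1-\eps_0|$, $\bar\rho=\rho_1-\rho_0$, and define $\bar E,\bar F,\bar g$ likewise. Then
\begin{equation}\label{cmp}
\|\bar\rho(t)\|_{(t)}+\|\jb z^m\jb p^5\bar g(t)\|_{L^\infty}\lesssim\bar\eps,
\end{equation}
and $\int_0^{t_*}\mathfrak a[\bar E]dt\to0$ as $\bar\eps\to0$, uniformly in $t_*$. In Case \textup{(I)},
$$\|\bar g(t)\|_{L^1}\lesssim\bar\eps\|\jb x^\theta\jb p^3\nabla f^0\|_{L^1}.$$
In Case \textup{(II)}, $\|\bar g(t)\|_{k,N}\le C_{k,N}\bar\eps$ for all $k,N$.
\end{proposition}

\begin{proof}
\textbf{Case (I).} Join the two triples $(\eps_i,E_i,F_i)$ of Proposition \ref{apI} by a segment. By \eqref{KI}, and by \eqref{d2} integrated in $\lambda$,
$$\|\bar\rho(t)\|_{(t)}\lesssim\cD(t)\lesssim\bar\eps+\int_0^t(1+s)^{-1-\delta}\|\bar\rho(s)\|_{(s)}ds.$$
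Gr\"onwall's inequality yields $\|\bar\rho\|_{(t)}\lesssim\bar\eps$, and so
\begin{equation}\label{Dsmall}
\cD\lesssim\bar\eps,\qquad a[\bar F]+(1+t)\|\bar E-\bar F\|_\infty\lesssim\bar\eps(1+t)^{-1-\delta}.
\end{equation}
Both bounds on $\bar g$ follow by integrating \eqref{gl} in $\lambda$, since $\cW(t)$ preserves volume. By \eqref{KI}, all terms of $a[\bar E]$ are $O(\bar\eps(1+t)^{-1-\delta})$, except for
$$(1+t)\|\nabla w_s*\nabla\bar\rho\|_\infty\lesssim\min\big\{(1+t)^{-2-\delta},\ (1+t)(\nu+C_\nu\bar\eps)\big\}.$$
Here we used \eqref{apIb} and \eqref{soft}. The integral of the right side over $[0,\infty)$ tends to zero if we let $\bar\eps\to0$ and then $\nu\to0$.

\textbf{Case (II).} Let $\cV_i$ and $\cT_t^i$ correspond to $\eps_i$. Then
$$\partial_t\bar g+\cV_1[E_1]\cdot\nabla\bar g=-\cV_1[\bar E]\cdot\nabla g_0-\big(\cV_1[E_0]-\cV_0[E_0]\big)\cdot\nabla g_0.$$
By \eqref{vel}, $|\nabla^k\partial_\eps\cV[E_0]|\lesssim\jb p^3e_{k+1}[E_0]$. So by Proposition \ref{apII} the last term is $O(\bar\eps(1+t)^{-\alpha})$ in $\cS$.

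Divide $[0,t_*)$ into at most $16M+1$ intervals that are short for $E_1$. Suppose that $\bar g(t_0)=O(\bar\eps)$ in $\cS$ at the left endpoint of one of them. On that interval,
\begin{equation}\label{duh}
\bar g(t)=-\int_{t_0}^t\big(\cV_1[\bar E]\cdot\nabla g_0\big)(s,\Psi_{s,t})\,ds+O(\bar\eps)\quad\text{in }\cS,
\end{equation}
where $\Psi$ is the flow of $\cV_1[E_1]$. Write $\bar\rho=\cT_t^1\bar g+(\cT_t^1-\cT_t^0)g_0$. Since $\partial_\eps\cT_th=-t\dv\cT_t[h\,\partial_\eps v]$, identity \eqref{comm} and Lemma \ref{disp} show that the second term contributes $O(\bar\eps)$ to $r_k[\bar\rho]$. Each derivative of order at most $k$ of the integrand in \eqref{duh} is a sum of terms $H\cdot(\partial^\beta\cV_1[\bar E])(s,\Psi_{s,t})$, with $|\beta|\le k$ and $H$ bounded in $\cS$. By \eqref{comm} and Lemma \ref{avg},
$$r_k[\bar\rho](t)\lesssim\bar\eps+\int_{t_0}^t\kappa(t,s)r_k[\bar\rho](s)\,ds.$$
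Lemma \ref{abel} gives $r_k[\bar\rho]\lesssim\bar\eps$ for every $k$. Then $e_k[\bar E]\lesssim\bar\eps(1+t)^{-\alpha}$ by \eqref{er}, and $\bar g=O(\bar\eps)$ in $\cS$ by \eqref{duh}. We repeat this on each interval in turn.
\end{proof}

\subsection{Global existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1: Local theory.} Every solution is controlled on compact intervals. So uniqueness follows from Proposition \ref{comp} with $\bar\eps=0$. We show that a solution exists, and that it extends beyond a finite $t_*$ if $\int_0^{t_*}\mathfrak a[E]dt<\infty$.

In Case (I), let a solution be given on $[0,t_0]$, possibly with $t_0=0$. Consider the closed set of $\varrho\in C([0,t_0+h];L^1\cap L^\infty)$ that equal its density on $[0,t_0]$ and satisfy $r_1[\varrho]\le R$. Map $\varrho$ to the density of the linear solution with $E=\nabla w*\varrho$ and $F=0$. For $h$ small in terms of $R$, we have \eqref{H} and $\cB\le M$, where $M$ depends only on bounds for $t_0$ and $\int_0^{t_0}a[E]dt$. By \eqref{d1}, the set is invariant if $R=C(M)\|f^0\|_*$. Along a segment between two of its elements, $\cD\lesssim h\sup_t\|\varrho_1-\varrho_0\|_{(t)}$. So by \eqref{d2} the map is a contraction for small $h$. The step $h$ depends only on the bounds just named and on $\|f^0\|_*$, which gives the continuation criterion.

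In Case (II), mollify $w$. The resulting potentials satisfy \eqref{KII} uniformly. They belong to Case (I) and have bounded derivatives of all orders. By conservation of mass, the corresponding solutions are global and Schwartz. By Proposition \ref{apII} and \eqref{er}, $e_2[E]\le C$ as long as $\int e_2[E]dt\le\eta_*$, where $C$ depends only on $w$ and a bound for $\|f^0\|_*$. Hence these solutions are bounded in $C^1([0,\eta_*/C];\cS)$. A subsequence converges in $C_t\cS$ to a solution of \eqref{V}. If $t_*<\infty$ and $\int_0^{t_*}e_2[E]dt<\infty$, then $f(t)$ stays bounded in $\cS$ by Proposition \ref{apII}. We can then restart near $t_*$.

\textbf{Step 2: Small data.} As long as $\int_0^t\mathfrak a[E_c]\le\eta_*$, the solution is $(\eta_*,0)$-controlled. Propositions \ref{apI} and \ref{apII} then give $\int_0^t\mathfrak a[E_c]\le C\|f^0\|_*\le\eta_*/2$. By continuity and Step 1, $f_c$ is global and $(\eta_*,0)$-controlled for every $c\ge1$.

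\textbf{Step 3: Large data.} Under (b), let $M=1+\int_0^\infty\mathfrak a[E_\infty]$, and choose $T_0$ with $\int_{T_0}^\infty\mathfrak a[E_\infty]\le\eta_*/2$. As long as $\int_0^t\mathfrak a[E_c-E_\infty]\le\eta_*/2$, both solutions are $(M,T_0)$-controlled. By Proposition \ref{comp}, this integral is then at most $\eta_*/4$ for $c\ge c_0$, with $c_0$ independent of $t$. So $f_c$ is global and $(M,T_0)$-controlled.

In both situations, \eqref{decay} follows from Propositions \ref{apI} and \ref{apII}.
\end{proof}

\begin{remark}\label{large}
For any $0\le h\in C_c^\infty(\R^6)$, the datum $h(x-Lp,p)$ satisfies (b) if $L$ is large. After a shift of time by $L$, its non-relativistic solution is the one with datum $h$ and with the interaction switched off for $t<L$. Propositions \ref{apI} and \ref{apII} hold for that problem with the same proofs. As in Step 2, they give $\int\mathfrak a[E]dt\le C(h)L^{-\delta}\le\eta_*/2$.
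\end{remark}

\subsection{Scattering}

\begin{proof}[Proof of Theorem \ref{T2}]
All $f_c$ with $c\ge c_0$ are controlled on $[0,\infty)$, with the same $M$ and $T_0$. In Case (I), the modifier exists by Proposition \ref{apI} and Section 3.1. Estimates \eqref{gt} and \eqref{apIb} give
$$|\partial_tg_c|\lesssim(1+t)^{-1-\delta}\jb z^{-m}\jb p^{-8}.$$
In Case (II), $\partial_tg_c=-\cV[E_c]\cdot\nabla g_c$ is $O((1+t)^{-\alpha})$ in $\cS$, by Proposition \ref{apII}. It remains to integrate over $[t,\infty)$.
\end{proof}

\section{Non-relativistic limit for scattering states}

\subsection{Convergence of the scattering states}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{comp} with $\eps_0=0$, $\eps_1=c^{-2}$ and $t_*=\infty$. Its bounds are uniform in $t$, so they pass to the limits $f_c^+$ and $f_\infty^+$.
\end{proof}

\subsection{Explicit modifiers}

\begin{proof}[Proof of Theorem \ref{T4}]
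We work in Case (I) with $\frac12<\delta<\alpha$, and regard all quantities as functions of $\eps\in[0,c_0^{-2}]$. Proposition \ref{comp} and \eqref{Dsmall} apply to any two values of $\eps$. Let $t\ge1$.

\textbf{Step 1: The rescaled field.} Put $K=\nabla w$ and
$$\tilde\rho(t,u)=t^3\rho(t,tu),\qquad\tilde\jmath(t,u)=t^3\int(v(p)-u)f(t,tu,p)\,dp.$$
Then $\cE(t,u):=t^{1+\alpha}E(t,tu)=K*\tilde\rho$, and the continuity equation reads $t\partial_t\tilde\rho=-\dv\tilde\jmath$. By \eqref{apIb} and \eqref{cmp}, $\tilde\rho$, $\nabla\tilde\rho$ and the difference quotients of $\tilde\rho$ in $\eps$ are $O(1)$ in $L^1\cap L^\infty$.

The same three quantities for $\tilde\jmath$ are $O(t^{-\delta})$. Indeed, for fixed $t$, $\tilde\jmath$ is the rescaled density of the linear solution with datum $\psi f^0$, where
$$\psi(x,p)=v(P(t))-\frac{X(t)}t=-\frac xt+\frac1t\int_0^ts\A(P)E(s,X)\,ds.$$
Lemma \ref{flow}, \eqref{apIb} and \eqref{Dsmall} give
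$$|\psi|+|\nabla\psi|\lesssim\jb xt^{-\delta},\qquad|\psi_1-\psi_0|\lesssim\bar\eps\jb p^3t^{-\delta}.$$
Now apply \eqref{d1} and \eqref{d2} to the datum $\psi_0f^0$, and \eqref{d0} to $(\psi_1-\psi_0)f^0$.

Take $\chi\in C_c^\infty$ equal to $1$ near the origin. For $\tau\ge1$ let $K_\tau(u)=(1-\chi(\tau u))K(u)$ and $\cE_\tau=K_\tau*\tilde\rho$. Since $\alpha\le1$, we have $\|K-K_\tau\|_{L^1}\lesssim\tau^{-1}$ and $\|\nabla K_\tau\|_{L^1+L^\infty}\lesssim\log2\tau$. Thus, in the norm of $W^{1,\infty}_{u,\eps}$,
\begin{equation}\label{Etau}
\|\cE_\tau\|+\tau\|\cE-\cE_\tau\|\lesssim1,\qquad\|\nabla_u\cE_\tau\|+t^{1+\delta}\|\partial_t\cE_\tau\|\lesssim\log2\tau.
\end{equation}
Hence $\|\cE(t)-\cE(\tau)\|\lesssim\tau^{-\delta}\log2\tau$ for $\tau\le t\le2\tau$. Summing over dyadic intervals, we see that $\cE(t)$ converges to some $\cE^+$ in this norm.

\textbf{Step 2: The reference trajectories.} For locally Lipschitz $h(q,\eps)$, consider the algebra norm
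$$\db h=\big\||h|+|\nabla_qh|+\jb q^{-3}|\partial_\eps h|\big\|_{L^\infty}.$$
By Lemma \ref{flow} and \eqref{Dsmall}, the $q$-derivatives of $\pi$ and $\xi/t$ are $O(1)$, and their $\eps$-derivatives are $O(\jb q^3)$. So $\db{\A(\pi)}+\db{\nabla\A(\pi)}\lesssim1$, and $\db{\varphi(\xi/t,\eps)}\lesssim\|\varphi\|_{W^{1,\infty}_{u,\eps}}$. By \eqref{apIb} and \eqref{Dsmall}, for all $s\ge0$,
$$\db{F(s,\xi)}+(1+s)\db{(E-F)(s,\xi)}\lesssim(1+s)^{-1-\delta}.$$
In particular, $\pi$ has a limit $\pi^+$ with $\db{\pi-\pi^+}\lesssim t^{-\delta}$. Since $tv(\pi)-\xi=\int_0^ts\A(\pi)F\,ds$, we also have $\db{v(\pi)-\xi/t}\lesssim t^{-\delta}$. By \eqref{Etau}, the expression
$$t\frac d{dt}\big[\A(\pi)\cE_\tau(t,\xi/t)\big]=t(F\cdot\nabla)\A\,\cE_\tau+\A\big[t\partial_t\cE_\tau+\nabla_u\cE_\tau\,(v(\pi)-\xi/t)\big]$$
therefore has norm $O(t^{-\delta}\log2\tau)$. Let
$$\Theta=\A(\pi)\cE(t,\xi/t),\qquad\Theta^+=\A(\pi^+)\cE^+(v(\pi^+)).$$
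The same dyadic summation gives $\db{\Theta-\Theta^+}\lesssim t^{-\delta}\log2t$. Now
$$\frac d{dt}\big[\xi-tv(\pi)+\ell(t)\Theta^+\big]=t\A(\pi)(E-F)(t,\xi)-t^{-\alpha}(\Theta-\Theta^+).$$
The right side is integrable in $\db\cdot$, because $\alpha+\delta>1$. So the bracket on the left converges to some $h^+$ with $\db{h^+}\lesssim1$.

\textbf{Step 3: Conclusion.} The map $\pi^+-\mathrm{id}$ is bounded and $\frac1{15}$-Lipschitz in $q$, and $\ell(t)t^{-\delta}\to0$. Hence, uniformly in $p$,
$$Y(t,p)-tv(p)+\ell(t)\A(p)\cE^+(v(p))\to d(p):=h^+\big((\pi^+)^{-1}(p)\big),$$
where $|d_c|\lesssim1$ and $|d_c-d_\infty|\lesssim c^{-2}\jb p^3$. By \eqref{gd}, $|\nabla_zg_c|\lesssim\jb z^{-m}\jb p^{-8}$, and this bound passes to $f_c^+$. Therefore $f_c^D(x,p)=f_c^+(x-d_c(p),p)$, and the estimate follows from \eqref{main}.
\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{T5}]
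Let $\omega_c=c^2(\gamma_c-1)$ and $\omega_\infty=|p|^2/2$, so that $\nabla\omega_c=v_c$. The solutions have compact support, and their momentum supports lie in a ball independent of $t$ and of $c\ge c_0$. Since $w$ is even, the continuity equation gives
$$\frac d{dt}\iint\omega_cf_c=\iint E_c\cdot v_cf_c=\int(w*\rho_c)\partial_t\rho_c=\frac12\frac d{dt}\int(w*\rho_c)\rho_c.$$
The integral $\int(w*\rho_c)\rho_c$ tends to zero as $t\to\infty$, because $\|\rho_c\|_\infty\to0$, while $w$ is locally integrable and vanishes at infinity. The functions $f_c(t)$ and $g_c(t)$ have the same momentum marginal. Hence
\begin{equation}\label{energy}
\iint\omega_c(f_c^+-f^0)=U\qquad\text{for all }c_0\le c\le\infty.
\end{equation}
On bounded sets, $\omega_\infty-\omega_c=|p|^4/(8c^2)+O(c^{-4})$. So \eqref{energy} and Theorem \ref{T3} give
\begin{equation}\label{lead}
\begin{aligned}
\iint\omega_\infty(f_c^+-f_\infty^+)&=\iint(\omega_\infty-\omega_c)(f_c^+-f^0)\\
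&=\frac1{8c^2}\iint|p|^4(f_\infty^+-f^0)+O(c^{-4}).
\end{aligned}
\end{equation}

The datum $f^0(x,p-p_0)$ has the non-relativistic solution $f_\infty(t,x-tp_0,p-p_0)$, which is dispersive. So \eqref{lead} applies to it, and the last integral in \eqref{lead} becomes
$$\mathcal Q(p_0)=\iint|p+p_0|^4(f_\infty^+-f^0)\,dx\,dp,$$
where $f_\infty^+$ belongs to the original datum. This is a polynomial in $p_0$. Since $\Delta|p|^4=20|p|^2$, identity \eqref{energy} gives $\Delta\mathcal Q(0)=40U\ne0$. Thus $\mathcal Q\not\equiv0$. If $\mathcal Q(p_0)\ne0$, the lower bound follows from \eqref{lead}, because $\omega_\infty$ is bounded on the common momentum support.
\end{proof}

\end{document}
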